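\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}
\title{{\Large\bf SENSIBLE QUANTUM COSMOLOGY\\ WITH INFINITE MEASURES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eternal inflation gives infinite measure to nearly every set of perceptions. The probabilities of Page's {\it Sensible Quantum Mechanics} are then undefined until a cutoff is chosen, and different cutoffs disagree. I determine what can be tested and predicted without making this choice, allowing all operator-valued cutoffs that do not increase along a worldline and that commute with the present and future observables they weight. For laboratory records, the tests valid under every such cutoff are exactly those bounded by sums of likelihood ratios for forecasts made at earlier perceptions. One obtains a typicality that falls to $\alpha$ or below for at most a fraction $\alpha$ of the perceptions with genuine records, whatever the cutoff. It rejects a false theory at the same exponential rate as in a finite universe, which is the best rate possible. For cosmological quantities I use a finite-dimensional quantum branching model, with evolution map $\Phi$, and allow the weight to drop by at most a factor $\theta$ per generation. The measures obtainable as the cutoff is removed are exactly those given by the cone $\theta\Phi\sigma\leq\sigma\leq\Phi\sigma$, together with their limits. Sharp cutoff-independent bounds on every conditional probability therefore follow from semidefinite programming. For irreducible $\Phi$, a unique measure survives as $\theta$ approaches its largest possible value.
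\end{abstract}

\section{Basics of the Measure Problem}

The measure problem is the problem of assigning probabilities to observations when each of them occurs infinitely often. It takes a sharp form in Sensible Quantum Mechanics (SQM) \cite{P95L,P95}, where each subset $S$ of the set $M$ of conscious perceptions has the measure
\begin{equation}
\mu(S)=\langle A(S)\rangle ,
\end{equation}
the expectation value of a positive ``awareness operator.'' In his lectures \cite{P95L}, Page used ratios of these measures as probabilities, and he used them to define typicalities with which theories could be rejected or compared in a Bayesian analysis. He also pointed out that unending inflation makes both members of each ratio infinite, and he left open how anything testable could then be obtained.

The usual response is to choose a cutoff. Asking instead what holds for {\it all} cutoffs may look hopeless, since the ratio of two divergent sums can be changed at will by reordering them. Nevertheless, there are three reasons for asking.

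(1) No cutoff is agreed upon. The candidates include proper time \cite{LLM}, scale factor time \cite{DGSV}, the causal patch \cite{Bou}, and Page's own later weightings \cite{PW}. Their predictions differ greatly \cite{Fre}.

(2) Consistency does not single one out. Time cutoffs bias observations toward outcomes that are reported early \cite{GV,NV}, and Olum \cite{Olu} has given a model in which no measure at all obeys two natural axioms of coherence.

(3) Laboratory physics is at stake too. If infinitely many observers see each outcome of an experiment, one needs a reason why an outcome with a tiny Born probability should count against a theory \cite{BFLR}. One might otherwise blame it on the unknown cutoff.

The closest earlier work is that of Bousso, Freivogel, Leichenauer, and Rosenhaus \cite{BFLR}, who observed that geometric cutoffs act on observers like a cause of death, and calculated the death rate for five of them. I start from that observation and use the fact that death can only remove measure. A cutoff can suppress the common outcomes of an experiment, but it cannot make a rare outcome common relative to the perceptions that preceded the experiment.

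Section 2 defines the class of cutoffs. Section 3 finds all tests that are valid throughout this class (Theorem 1) and their best performance (Theorem 2), without assuming homogeneity or any model of inflation. Section 4 finds all limiting measures in a quantum branching model (Theorem 3) and all inequalities they obey (Theorem 4). I know of no earlier characterization of either kind. The mathematical tools are mostly standard, and I shall indicate their sources as they appear.

The divergence considered here is the one due to infinite volume. Normalizing the wavefunction of the universe is a separate problem \cite{Norm}, and I shall assume that the state is represented by a unit vector $\Omega$.

\section{Basics of Cutoffs in Sensible Quantum Cosmology}

A cutoff needs some notion of where a perception occurs. I shall use the following three postulates.

{\bf Localization Axiom}: The awareness operators are sums $A(S)=\sum_x A_x(S)$ of bounded positive-operator-valued measures over a countable set of sites $x$. The sites are arranged in rooted trees, with successors lying to the future. Each site has an algebra ${\cal N}_x$ of observables, which contains the $A_x(S)$ and the algebras of its successors.

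{\bf Noninterference Axiom}: A cutoff assigns to each site a weight operator $W_x$, with $0\leq W_x\leq1$, that commutes with ${\cal N}_x$.

{\bf Monotonicity Axiom}: If $x'$ is a successor of $x$, then $W_{x'}\leq W_x$.

The operators $W_xA_x(S)$ are positive, so each cutoff defines an SQM theory with
\begin{equation}
\mu_W(S)=\sum_x\langle W_xA_x(S)\rangle .
\end{equation}
I require that $0<\mu_W(M)<\infty$. A sequence of cutoffs is {\it removed} if the term $\langle W_xA_x(M)\rangle$ tends to $\langle A_x(M)\rangle$ for every $x$. When $\mu(M)=\infty$, Fatou's lemma then gives $\mu_W(M)\to\infty$. A {\it limit measure} is a probability measure $P$ such that
\begin{equation}
P(S)=\lim\,\mu_W(S)/\mu_W(M)\quad\mbox{for all }S
\end{equation}
along some removed sequence.

The weights may be sharp or smooth, and they may depend on matter as well as on geometry. They need not commute with one another. Consider, for example, a time variable that increases along worldlines and is fixed by a past geometry that has already decohered. The projection onto ``$x$ exists and is earlier than the cutoff time'' then obeys the axioms. This covers, in their usual semiclassical treatment, the proper time cutoff and the scale factor cutoff when a worldline is dropped at its first crossing.

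The causal patch is defined by the future of a worldline. It is covered only insofar as its boundary is independent of the outcomes being tested. We shall see that some restriction of this kind is unavoidable.

\section{Testing Theories with Infinite Measures}

Suppose that observers follow an experimental protocol fixed in advance. Their possible records form a countable tree $R$, whose root $o$ is the record held before any outcome is known. Write $s\preceq r$ if $s$ is an initial segment of $r$, including $r$ itself, and let $t(r)$ be the number of steps in $r$. A subset of $R$ is {\it past-closed} if it contains all initial segments of its members.

Label the possible runs of the protocol by $\ell=1,2,\ldots$, and take the sites to be the pairs $(\ell,r)$, with one tree for each run. Let $\Pi_{\ell r}\in{\cal N}_{\ell r}$ be the projection onto run $\ell$ taking place and reaching the record $r$, so that $\Pi_{\ell r'}\leq\Pi_{\ell r}$ for each successor $r'$ of $r$. The expected number of runs is infinite:
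\begin{equation}
\sum_\ell\nu_\ell=\infty,\qquad \nu_\ell\equiv\langle\Pi_{\ell o}\rangle .
\end{equation}

At each record the observer prepares a system in a pure state and then measures it. The preparation is described by a projection $F_{\ell r}\in{\cal N}_{\ell r}$ with
\begin{equation}
F_{\ell r}\Pi_{\ell r}\Omega=\Pi_{\ell r}\Omega,\qquad
F_{\ell r}\Pi_{\ell r'}F_{\ell r}=q(r'|r)F_{\ell r}.
\label{prep}
\end{equation}
Here $q(r'|r)$ is the Born probability given by the theory under test, and $\sum_{r'}q(r'|r)\leq1$. Steps in which nothing is measured are allowed. Let $q(r)$ be the product of these probabilities along $r$, with $q(o)=1$, and delete the records with $q(r)=0$.

The site $(\ell,r)$ contributes the operator $b(r)\Pi_{\ell r}$ to the perceptions containing the record $r$. The number $b(r)>0$ may depend on $r$ in any way, so Page's Attention Effect \cite{P95L}, by which surprising results receive extra measure, is included. Put
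\begin{equation}
m(r)=b(r)q(r),\qquad m(U)=\sum_{r\in U}m(r).
\end{equation}
For the moment I count only these sites and identify perceptions with their records. Call a function $w\geq0$ on $R$ {\it nonincreasing} if $w(r)\leq w(s)$ whenever $s\preceq r$.

\medskip\noindent
{\bf Lemma 1}: {\it Every cutoff gives $\mu_W(r)=w(r)m(r)$ with $w$ nonincreasing. Conversely, if $w\neq0$ is nonincreasing and has finite support, then $wm/\sum wm$ is a limit measure.}

\medskip\noindent
{\it Proof}: Fix $\ell$ and suppress it. Let $r'$ be a successor of $r$, and put $\psi=\Pi_r\Omega=F_r\psi$. Since $W_r$ commutes with $\Pi_r$, $\Pi_{r'}$, and $F_r$,
\begin{align}
\langle W_{r'}\Pi_{r'}\rangle
&=\langle\Pi_{r'}W_{r'}\Pi_{r'}\rangle
\leq\langle\Pi_{r'}W_r\Pi_{r'}\rangle
=(\psi,W_r\Pi_{r'}\psi)\nonumber\\
&=(\psi,W_rF_r\Pi_{r'}F_r\psi)
=q(r'|r)\langle W_r\Pi_r\rangle .
\label{noamp}
\end{align}
Thus $w(r)\equiv\sum_\ell\langle W_{\ell r}\Pi_{\ell r}\rangle/q(r)$ is nonincreasing. For $W=1$ the calculation is an equality and gives $\langle\Pi_{\ell r}\rangle=q(r)\nu_\ell$.

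For the converse, scale $w$ so that $w\leq1$, and let $R_k$ be finite past-closed sets increasing to $R$. Take $W_{\ell r}$ to be the number $1_{R_k}(r)$ for $\ell\leq k$, the number $w(r)$ for $k<\ell\leq N_k$, and zero otherwise. This sequence of cutoffs is removed as $k\to\infty$, and
\begin{equation}
\mu_W(r)=m(r)\Big[1_{R_k}(r)\sum_{\ell\leq k}\nu_\ell+w(r)\sum_{k<\ell\leq N_k}\nu_\ell\Big].
\end{equation}
Because $\sum\nu_\ell$ diverges, one can choose $N_k$ so that the total measure from the first term is less than $1/k$ times that from the second. $\Box$
\medskip

Now let a {\it test} be any function $E(r)\geq0$ whose large values are to count against the theory. Call it {\it valid} if
\begin{equation}
\sum_rE(r)\mu_W(r)\leq\sum_r\mu_W(r)\quad\mbox{for every cutoff}.
\label{valid}
\end{equation}
Statistics with mean at most one are known as e-values \cite{RGVS}. No generality is lost by using them, since a rule that rejects on a set $U$ has error fraction at most $\alpha$ exactly when $1_U/\alpha$ is valid.

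\medskip\noindent
{\bf Theorem 1}: {\it The following are equivalent:

(a) $E$ is valid.

(b) $\sum_rE(r)P(r)\leq1$ for every limit measure $P$.

(c) There are numbers $\pi(r|s)\geq0$ for $s\preceq r$, with $\sum_r\pi(r|s)\leq1$ for each $s$, such that
\begin{equation}
E(r)\leq\sum_{s\preceq r}\frac{b(s)}{b(r)}\,\frac{\pi(r|s)}{q(r|s)},
\qquad q(r|s)\equiv\frac{q(r)}{q(s)} .
\label{complete}
\end{equation}}

\noindent
{\it Proof}: Eq.~(\ref{complete}) says that $m(r)E(r)\leq\sum_{s\preceq r}m(s)\pi(r|s)$. If this holds and $w$ is nonincreasing, then
\begin{equation}
\sum_rw(r)m(r)E(r)\leq\sum_sw(s)m(s)\sum_r\pi(r|s)\leq\sum_sw(s)m(s).
\end{equation}
Hence (c) implies (a) by Lemma 1. Also (a) implies (b) by Fatou's lemma.

Assume (b). By Lemma 1,
\begin{equation}
\sum_rw(r)m(r)E(r)\leq\sum_rw(r)m(r)
\label{cond}
\end{equation}
for all nonincreasing $w$ of finite support. Fix a finite past-closed set $R_k$. Let $C$ be the set of real vectors $z$ on $R_k$ that obey $z(r)\leq\sum_{s\preceq r}m(s)\pi(r|s)$ for some admissible $\pi$ on $R_k$. It is a compact convex set minus the positive orthant, so it is closed and convex.

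If $mE$ were not in $C$, a separating vector $y$ would exist. It would be nonnegative, since $C$ is unbounded below in each coordinate, and it would satisfy
\begin{equation}
\sum_ry(r)m(r)E(r)>\sup_{z\in C}\sum_ry(r)z(r)=\sum_sm(s)\max_{r\succeq s}y(r).
\end{equation}
The function $w(s)=\max_{r\succeq s}y(r)$, extended by zero outside $R_k$, is nonincreasing and at least $y$. This contradicts Eq.~(\ref{cond}), so a suitable $\pi_k$ exists on $R_k$.

Let $R_k$ increase to $R$, and take a subsequence along which every $\pi_k(r|s)$ converges. The bound $\sum_r\pi(r|s)\leq1$ survives by Fatou's lemma, and Eq.~(\ref{complete}) survives because its sum is finite. $\Box$
\medskip

In words, each perception $s$ may put forward one rival forecast $\pi(\cdot|s)$ of its own future. The evidence available later is the sum of the resulting likelihood ratios, corrected for attention, and no larger evidence is valid for all cutoffs.

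The separation argument is of the kind used by Strassen \cite{Str}. When $R$ is a single chain and $m$ is constant, the measures of Lemma 1 are the nonincreasing distributions on the nonnegative integers, whose e-values have been studied by Wang and Ramdas \cite{WR}.

One can now define a {\it robust typicality} $T(r)=\min[1,1/E(r)]$ from any valid test, and restore the sites that were left out. Let $S$ be any set of perceptions that includes all those containing a record of the protocol, and put $T=1$ for perceptions with no record. Let $f$ be the fraction of $\mu_W(S)$ that comes from {\it false records}, meaning records not produced by a run obeying Eq.~(\ref{prep}). These would include the memories of Boltzmann brains and the results of apparatus that was faulty from the start. Markov's inequality applied to Eq.~(\ref{valid}) gives, for $0<\alpha<1$,
\begin{equation}
\frac{\mu_W(\{T\leq\alpha\}\cap S)}{\mu_W(S)}\leq\alpha+f .
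\label{calib}
\end{equation}
This holds for every cutoff, so it passes to every way of taking the limit.

Eq.~(\ref{calib}) extends the calibration of Page's typicality to infinite measures. The function $T$ does not depend on the cutoff, on the set $S$, or on a prior measure for perceptions. An observer who finds $T\ll1$ may reject the theory in combination with {\it every} cutoff that makes false records rare. Cutoffs that make them common are already objectionable, since they undermine all empirical inference \cite{Car}.

The largest probability that any cutoff can give to a set $U$ of genuine records is
\begin{equation}
\overline P(U)=\sup_{R'}\frac{m(U\cap R')}{m(R')},
\label{upper}
\end{equation}
where $R'$ runs over the nonempty finite past-closed sets. (This has the form of a Gittins index \cite{Git}.) Indeed, Lemma 1 makes each of these ratios attainable in a limit. Conversely, any nonincreasing $w$ is an integral of the indicators of its past-closed level sets $\{w>u\}$, each of which can be exhausted by finite ones, so no cutoff does better. For a single record,
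\begin{equation}
\overline P(\{r\})=\frac{m(r)}{\sum_{s\preceq r}m(s)}\leq\frac{b(r)}{b(o)}\,q(r).
\end{equation}

As an illustration, take Page's example of one measurement of a gaussian variable $x$, with standard deviation $\Delta$ and finely binned outcomes. Let the measures of perception before and after the measurement be $b_0$ and $b_1$. The set $U$ of outcomes at least as extreme as $x$ has Born probability $T_0={\rm erfc}(|x|/\sqrt2\Delta)$, which is Page's ordinary typicality. The best choice in Eq.~(\ref{upper}) is $R'=\{o\}\cup U$, so
\begin{equation}
\overline P(U)=\frac{b_1T_0}{b_0+b_1T_0}.
\end{equation}
If $b_1\leq b_0$, a result five standard deviations out is therefore at least as significant under every cutoff as it is in ordinary statistics.

The Bayesian comparison of theories also survives. Give theories $H_i$ the prior probabilities $P(H_i)$ and the Born probabilities $q_i(r)$. Put $\bar q=\sum_jP(H_j)q_j$, and let $P_B(H_i|r)=P(H_i)q_i(r)/\bar q(r)$ be the posterior one would calculate by ignoring the measure problem. Choose $\pi(r|o)=\bar q(r)/[(t+1)(t+2)]$, with $t=t(r)$, and set all other $\pi(r|s)$ to zero. These sum to at most one, so Theorem 1 shows that
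\begin{equation}
E_i(r)=\frac{1}{(t+1)(t+2)}\,\frac{b(o)}{b(r)}\,\frac{P(H_i)}{P_B(H_i|r)}
\label{bayes}
\end{equation}
is a valid test of $H_i$. The different theories need not use the same cutoff. Apart from attention, the price of not knowing the cutoff is a factor polynomial in the number of steps, and this cannot be essentially improved.

\medskip\noindent
{\bf Theorem 2}: {\it Let $H_0$ and $H_1$, with positive priors summing to one, each predict independent identically distributed trials with finitely many outcomes of positive probability. Let $D>0$ be the relative entropy per trial of $q_1$ with respect to $q_0$, and suppose $0<b_-\leq b(r)\leq b_+$. Then:

(a) Along $q_1$-almost every sequence of outcomes, $t^{-1}\ln E_0\to D$.

(b) Every valid test $E$ of $H_0$ has $\limsup t^{-1}\ln E\leq D$ along $q_1$-almost every sequence.

(c) If $c_t\geq0$ and $c_{t(r)}q_1(r)/q_0(r)$ is a valid test of $H_0$, then $\sum_tc_t<\infty$.}

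\medskip\noindent
{\it Proof}: The strong law of large numbers gives $t^{-1}\ln(q_1/q_0)\to D$ almost surely. Since $P(H_0)/P_B(H_0|r)=P(H_0)+P(H_1)q_1(r)/q_0(r)$, this proves (a).

For (b), apply Eq.~(\ref{cond}) to the indicator of the records with at most $t$ steps. It shows that the $q_1$-mean of $Eq_0/q_1$ at step $t$ is at most $(t+1)b_+/b_-$. By Markov's inequality and the Borel--Cantelli lemma, for each $\epsilon>0$ one almost surely has $E\leq e^{\epsilon t}q_1/q_0$ for all large $t$.

For (c), fix $0<\delta<D$. By the strong law there is a constant $B\geq1$ such that, with $q_1$-probability at least $1/2$, every initial segment $s$ obeys $q_0(s)\leq Be^{-\delta t(s)}q_1(s)$. Let $w$ be the indicator of the records with at most $N$ steps all of whose initial segments obey this bound. Eq.~(\ref{cond}) gives
\begin{equation}
\frac{b_-}{2}\sum_{t\leq N}c_t\leq\frac{b_+B}{1-e^{-\delta}}
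\end{equation}
for every $N$. $\Box$
\medskip

Thus false theories are rejected at the rate $D$, just as in a finite universe, although the uncorrected Bayes factor ($c_t=1$) is not valid.

If a theory has several vacua $v$ with different Born probabilities, let $E_v$ be a valid test for vacuum $v$. Summing Eq.~(\ref{valid}) over $v$ shows that $\inf_vE_v$ is valid for the whole theory. A theory is then rejected when none of its vacua accounts for the data, however the cutoff weights them.

Three features of these results cannot be dropped. First, the earlier perceptions must remain in the comparison class. Among the records of one fixed length, $w$ can be chosen to give any finitely supported distribution. This is why conditioning on a completed experiment, as in \cite{GV}, reveals no cutoff-independent statement.

Second, the cutoff must not anticipate outcomes. For a fixed $r$, the weights $W_{\ell s}=\Pi_{\ell r}$ for $s\preceq r$, and zero for other $s$, obey Monotonicity but not in general Noninterference. Applied to finitely many runs, they give $r$ the probability $b(r)/\sum_{s\preceq r}b(s)$, however small $q(r)$ may be.

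Third, the term $f$ is needed. If infinite measure comes from false records that have no perceiving predecessors, the construction of Lemma 1 can make them dominate.

\section{Predictions from Theories with Infinite Measures}

Cosmological quantities are typically fixed before anyone perceives anything, so predicting them requires a model of the earlier history. I shall use a quantum version of the cellular model of Harlow, Shenker, Stanford, and Susskind \cite{HSSS}, which is itself a discrete form of the rate equations of \cite{GSVW}.

Each cell has a finite-dimensional Hilbert space $h$. In one generation it evolves by an isometry
\begin{equation}
V:h\to(h\oplus{\mathbb C})^{\otimes d}\otimes k
\end{equation}
into $d$ slots and an environment $k$. Each slot either holds a daughter cell or is empty. The daughters may be entangled, and no decoherence is assumed. I do assume that no slot is preferred, so that the $h$-block of the reduced density matrix of every slot is given by the same completely positive map $\Phi_1$. Put $\Phi=d\,\Phi_1$.

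If the first cell has the density matrix $\rho$ and each cell has the awareness operators $a(S)$, then
\begin{equation}
\mu(S)=\sum_{n=0}^\infty\Tr[a(S)\Phi^n\rho].
\end{equation}
Eternal inflation is expressed by the condition
\begin{equation}
\Phi\rho\geq\lambda\rho\quad\mbox{for some }\lambda>1,
\label{self}
\end{equation}
which holds if the first cell is in a false vacuum that has on average more than one daughter in the same state.

By Eq.~(\ref{self}), the supports of the $\Phi^n\rho$ increase to an invariant subspace. Replacing $h$ by that subspace, one may assume that $\Phi^n\rho$ is positive definite for all large $n$. I assume $a(M)\neq0$ on this subspace, so that $\mu(M)=\infty$.

Let $\Gamma\geq\lambda$ be the spectral radius of $\Phi$, and let $\Phi^*$ be its adjoint. I shall use the Perron--Frobenius theorem for positive maps on matrices \cite{EH}. It states that there are nonzero positive semidefinite $u$ and $\sigma_D$ with $\Phi^*u=\Gamma u$ and $\Phi\sigma_D=\Gamma\sigma_D$. If $\Phi$ is irreducible, meaning that it preserves the operators supported on no proper nonzero subspace, then both are positive definite and unique up to scale.

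The sites are now the cells. A cell $x$ of generation $n$ is specified by a sequence of $n$ slots. Start with a purification of $\rho$, apply $V$ to each ancestor of $x$, and project each time onto the relevant slot being occupied. This gives a vector $\Omega_x\in h\otimes e_x$, where $e_x$ comprises everything other than $x$. Noninterference says that $W_x$ acts on $e_x$. For a daughter $x'$, the space $e_{x'}$ is $e_x$ tensored with the other slots and the new environment.

It is useful also to limit how abruptly a cutoff can act. For $0\leq\theta<1$, a {\it $\theta$-cutoff} has $W=1$ on the first cell, obeys
\begin{equation}
\theta\,W_x\otimes1\leq W_{x'}\leq W_x\otimes1,
\label{gentle}
\end{equation}
and counts a finite expected number of cells. For $\theta=0$, Eq.~(\ref{gentle}) is just Monotonicity. Define
\begin{equation}
\phi_x=\Tr_{e_x}\big[(1\otimes W_x)|\Omega_x\rangle\langle\Omega_x|\big],
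\end{equation}
and let $\sigma_n$ be the sum of the $\phi_x$ over generation $n$. Then $\mu_W(S)=\sum_n\Tr[a(S)\sigma_n]$, and the expected number of counted cells is $\sum_n\Tr\sigma_n$.

\medskip\noindent
{\bf Lemma 2}: {\it A sequence with $\sigma_0=\rho$ and $\sum_n\Tr\sigma_n<\infty$ arises from weights obeying Eq.~(\ref{gentle}) if and only if
\begin{equation}
\theta\Phi\sigma_n\leq\sigma_{n+1}\leq\Phi\sigma_n\quad\mbox{for all }n.
\label{step}
\end{equation}}

\noindent
{\it Proof}: The map $W_{x'}\mapsto\phi_{x'}$ preserves order and takes $W_x\otimes1$ to $\Phi_1\phi_x$. Hence $\theta\Phi_1\phi_x\leq\phi_{x'}\leq\Phi_1\phi_x$, and summing over a generation gives Eq.~(\ref{step}).

Conversely, suppose weights have been found that give $\phi_x=d^{-n}\sigma_n$ throughout generation $n$. By Eq.~(\ref{step}),
\begin{equation}
d^{-n-1}\sigma_{n+1}=\theta\Phi_1\phi_x+(1-\theta)\tau
\quad\mbox{with}\quad0\leq\tau\leq\Phi_1\phi_x .
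\end{equation}
The vector $\xi=W_x^{1/2}\Omega_{x'}$ purifies $\Phi_1\phi_x$. Following the usual steering construction \cite{HJW}, write its Schmidt decomposition as $\xi=\sum_js_j|j\rangle|j'\rangle$ with $s_j>0$. Define $J$ on $e_{x'}$ by $\langle i'|J|j'\rangle=\langle j|\tau|i\rangle/(s_is_j)$, and by zero on the orthogonal complement. Then $0\leq J\leq1$ and $\Tr_{e_{x'}}[(1\otimes J)|\xi\rangle\langle\xi|]=\tau$. Therefore
\begin{equation}
W_{x'}=W_x^{1/2}\,[\theta+(1-\theta)J]\,W_x^{1/2}
\end{equation}
obeys Eq.~(\ref{gentle}) and gives $\phi_{x'}=d^{-n-1}\sigma_{n+1}$. $\Box$
\medskip

Now consider the convex cone
\begin{equation}
K_\theta=\{\sigma\geq0:\ \theta\Phi\sigma\leq\sigma\leq\Phi\sigma\},
\end{equation}
and put $P_\sigma(S)=\Tr[a(S)\sigma]/\Tr[a(M)\sigma]$ whenever the denominator is positive. These measures all lie in one finite-dimensional vector space, so their closure is unambiguous.

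\medskip\noindent
{\bf Theorem 3}: {\it If $\theta\geq1/\Gamma$, there is no $\theta$-cutoff. If $0\leq\theta<1/\Gamma$, the set of limit measures of $\theta$-cutoffs is exactly the closure of $\{P_\sigma:\sigma\in K_\theta\}$.}

\medskip\noindent
{\it Proof}: Eq.~(\ref{step}) gives $\sigma_n\geq\theta^n\Phi^n\rho$. For large $n$, $\Tr[u\Phi^n\rho]$ is a positive constant times $\Gamma^n$. Hence $\sum_n\Tr\sigma_n$ diverges if $\theta\Gamma\geq1$.

Let $\theta\Gamma<1$, so that $(1-\theta\Phi)^{-1}=\sum_n(\theta\Phi)^n$ is a positive map. The operator $G=(1-\theta\Phi)^{-1}\rho$ obeys
\begin{equation}
\theta\Phi G\leq G,\qquad \Phi G-G\geq(\lambda-1)G\geq(\lambda-1)\rho ,
\end{equation}
by Eq.~(\ref{self}). For any $\theta$-cutoff, summing Eq.~(\ref{step}) shows that $\sigma=\sum_n\sigma_n$ obeys $\theta\Phi\sigma\leq\sigma-\rho\leq\Phi\sigma$. It follows that
\begin{equation}
\sigma+G/(\lambda-1)\in K_\theta .
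\end{equation}
The added term does not depend on the cutoff, whereas $\Tr[a(M)\sigma]\to\infty$ as the cutoff is removed. Thus every limit measure lies in the stated closure.

Conversely, take $\sigma\in K_\theta$ with $\Tr[a(M)\sigma]>0$. For each large $n_0$, choose $\epsilon>0$ so that $\beta\equiv\Phi^{n_0}\rho-\epsilon\sigma\geq0$. For an integer $N\geq1$, put $\sigma_n=\Phi^n\rho$ for $n\leq n_0$, and
\begin{equation}
\sigma_{n_0+j}=(\theta\Phi)^j\beta+\epsilon\,(\theta\Phi)^{\max(j-N,0)}\sigma\quad\mbox{for }j\geq0 .
\end{equation}
Each of the two terms obeys Eq.~(\ref{step}) separately, the second because $\sigma\in K_\theta$. By Lemma 2 the sequence comes from a $\theta$-cutoff, which leaves every $\phi_x$ up to generation $n_0$ at its uncut value. Its sum is
\begin{equation}
\sum_n\sigma_n=N\epsilon\,\sigma+\sum_{n<n_0}\Phi^n\rho+(1-\theta\Phi)^{-1}\Phi^{n_0}\rho .
\end{equation}
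The last two terms do not depend on $N$. Choose $N$ so that their trace is less than $N\epsilon/n_0$, and let $n_0\to\infty$. The cutoff is removed, and the normalized measures tend to $P_\sigma$. A diagonal choice of such cutoffs gives every point of the closure. $\Box$
\medskip

A classical relative of this theorem is Rost's description of the distributions obtainable by stopping a Markov process \cite{Ros}. Here the process is quantum and growing, and the cutoff is removed. As a result, the initial state drops out except for determining which subspace can be reached.

Theorem 3 reduces an optimization over infinite families of operators to a finite problem. Semidefinite duality \cite{VB}, which has also been used for quantum decision processes \cite{SSY}, then lists all the predictions that do not depend on the cutoff.

\medskip\noindent
{\bf Theorem 4}: {\it Let $0\leq\theta<1/\Gamma$, let $g$ be a bounded measurable real function on $M$, and put $X=\int g(p)\,a(dp)$. Then $\int g\,dP\leq0$ for every limit measure of $\theta$-cutoffs if and only if there are matrices $Y\geq0$ and $Z\geq0$ with
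\begin{equation}
X=(Y-\Phi^*Y)-(Z-\theta\Phi^*Z).
\label{cert}
\end{equation}}

\noindent
{\it Proof}: On Hermitian matrices define $L\sigma=(\Phi\sigma-\sigma,\ \sigma-\theta\Phi\sigma)$, and let $C$ be the self-dual cone of pairs of positive semidefinite matrices. Since $(1-\theta\Phi)^{-1}$ is positive, $L\sigma\in C$ already implies $\sigma\geq0$. Thus $K_\theta=L^{-1}C$. Eq.~(\ref{cert}) says that $-X=L^*(Y,Z)$, which implies $\Tr[X\sigma]\leq0$ on $K_\theta$. Theorem 3 then gives sufficiency.

For necessity, take $\sigma_*=(1-\theta\Phi)^{-1}\Phi^{n_0}\rho$ with $\Phi^{n_0}\rho$ positive definite. Since $\Phi\sigma_*\geq\lambda\sigma_*$, both components of $L\sigma_*$ are positive definite. Therefore $\Tr[\sigma_*L^*(Y,Z)]$ is at least a positive constant times $\Tr Y+\Tr Z$ on $C$, which makes the cone $L^*C$ closed.

If $-X\notin L^*C$, separation gives a Hermitian $\sigma$ with $L\sigma\in C$ and $\Tr[X\sigma]>0$. Since $X\leq(\sup|g|)\,a(M)$, one has $\Tr[a(M)\sigma]>0$. By Theorem 3, $P_\sigma$ is a limit measure, and it has $\int g\,dP_\sigma>0$. $\Box$
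\medskip

In particular, take $g=1_{S_1\cap S_2}-c\,1_{S_1}$. The least upper bound on $P(S_2|S_1)$, over all limit measures with $P(S_1)>0$, is the least $c$ for which Eq.~(\ref{cert}) can be solved. This is a semidefinite program, and the complement of $S_2$ gives the sharp lower bound.

One also obtains a uniqueness statement.

\medskip\noindent
{\bf Corollary}: {\it If $\Phi$ is irreducible, the set of limit measures shrinks to the single measure $P_{\sigma_D}$ as $\theta$ increases to $1/\Gamma$.}

\medskip\noindent
{\it Proof}: The unit-trace elements of $K_\theta$ form compact sets that decrease with $\theta$ and contain the normalized $\sigma_D$. An element of their intersection has $\Gamma\sigma-\Phi\sigma\geq0$. The trace of this against the positive definite $u$ is zero, so $\Phi\sigma=\Gamma\sigma$ and $\sigma\propto\sigma_D$. By compactness the sets shrink to this point, near which $P_\sigma$ is continuous because $\Tr[a(M)\sigma_D]>0$. $\Box$
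\medskip

The dominant eigenvector is also what one gets by cutting off at a fixed generation, the analogue of the light-cone time cutoff \cite{HSSS}, provided no other eigenvalue has modulus $\Gamma$. The corollary shows that this measure is forced by asking for the gentlest possible cutoff, even when cutoffs may depend arbitrarily on the quantum environment. Gentleness is defined per generation, however, so this does not by itself select a time variable.

Two reducible examples can be solved completely. In the first, a false vacuum cell has on average $\lambda$ false vacuum daughters and $\gamma_j$ daughters that begin pockets of type $j=1,2$. Each pocket is a classical chain of $n_j$ cells, the last of which has perceptions of measure $b_j$. Here $\Gamma=\lambda$. The cone allows each link of each chain to be multiplied by any factor between $\theta$ and $1$. For $0<\theta<1/\lambda$, the possible ratios of probabilities therefore fill exactly the interval
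\begin{equation}
\theta^{\,n_1}\,\frac{\gamma_1b_1}{\gamma_2b_2}\ \leq\ \frac{P_1}{P_2}\ \leq\ \theta^{-n_2}\,\frac{\gamma_1b_1}{\gamma_2b_2}.
\end{equation}
The time-delay bias of Guth and Vanchurin \cite{GV}, here a factor $\lambda^{n_2-n_1}$, is one point of this interval. For $\theta=0$ every ratio occurs, so the relative abundance of vacua cannot be predicted from the axioms of Section 2 alone.

In the second example, the false vacuum produces terminal cells containing a qubit with density matrix $\tau$. The qubit gives one perception through a rank-one projection $Q$ and another through $1-Q$. The Born probability of the first is $p=\Tr[Q\tau]$. Up to scale, the qubit block of an element of $K_\theta$ is $\tau^{1/2}J\tau^{1/2}$, with any $J$ obeying $\theta\leq J\leq1$. For $0<\theta<1/\lambda$, a probability $c\in[0,1]$ is thus attainable exactly when $\Tr[JX]=0$ for such a $J$, where $X=\tau^{1/2}(Q-c)\tau^{1/2}$.

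The eigenvalues $x_+\geq0$ and $-x_-\leq0$ of $X$ obey $x_+-x_-=p-c$ and $x_+x_-=c(1-c)\det\tau$. The range of $\Tr[JX]$ is $[\theta x_+-x_-,\ x_+-\theta x_-]$, which contains zero exactly when $(x_+-\theta x_-)(x_--\theta x_+)\geq0$. Expanding this product gives
\begin{equation}
\theta\,(c-p)^2\leq(1-\theta)^2\,c(1-c)\det\tau .
\label{qubit}
\end{equation}
For a classical coin, $\det\tau=p(1-p)$, and the odds can be shifted by a factor of $\theta$ either way. Coherence reduces $\det\tau$ and narrows the interval. For a pure state, every such cutoff gives exactly $c=p$. A classical rate equation would not distinguish these cases, since they have the same Born probabilities.

To sum up, infinite measures do not make Sensible Quantum Cosmology untestable. Under every monotone noninterfering cutoff that makes false records rare, theories can be rejected by laboratory data with a controlled error fraction and at the usual rate. In the branching model, the remaining ambiguity in cosmological predictions is exactly the cone $K_\theta$. These results do not say which cutoff is correct, and they leave open the treatment of cutoffs that depend on future outcomes, as well as the extension of Section 4 to infinite-dimensional or colliding cells.

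\end{document}
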